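\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\VV}{\mathfrak{V}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\Aut}{\mathrm{Aut}\,}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Inner neighborhood graphs of holomorphic VOAs]{Connected components of inner neighborhood graphs of holomorphic vertex operator algebras}
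\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M\"oller and Rayhaun conjectured that, for all but finitely many primes $p$, any two holomorphic vertex operator algebras in the same hyperbolic genus are joined by a chain of inner $p$-neighbors. We determine the connected components of the resulting graph when the weight one Lie algebras have rank at least $3$. It follows that the conjecture holds in central charge at most $24$ and is false in general. In fact, a hyperbolic genus can have arbitrarily many components even if all primes are allowed at once.
\end{abstract}
\maketitle

\section{Introduction}

There are exactly $70$ holomorphic vertex operator algebras (VOAs) of central charge $24$ with non-zero weight one subspace, and each is determined by its weight one Lie algebra (see \cite{Sc93,LS19,BLS}). In central charge $32$ the lattice VOAs alone number more than $10^9$, and a list is no longer a reasonable goal. For lattices the same difficulty is met by two tools: the genus, and Kneser's method of $p$-neighbors \cite{Kn57}, which runs through a genus starting from one member.

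Both tools have been carried over to VOAs. Two holomorphic VOAs of the same central charge lie in the same \emph{hyperbolic genus} if the commutants of Cartan subalgebras of their weight one Lie algebras are isomorphic \cite{Mo21,MR1}. They are \emph{inner $p$-neighbors} if they have inner automorphisms of prime order $p$ with isomorphic fixed point subVOAs \cite{MR2}. For a hyperbolic genus $\GG$ and a set $P$ of primes, let $\GG_P$ be the graph on $\GG$ in which inner $p$-neighbors are joined for all $p\in P$. We write $\GG_p$ when $P=\{p\}$.

M\"oller and Rayhaun \cite{MR2} conjectured that $\GG_p$ is connected for all but finitely many primes $p$. They proved a weaker statement and gave evidence from examples. In this article, we settle this conjecture. Our first result disproves it.

\begin{theorem}\label{MainT}
Let $n$ be a product of $m\ge1$ distinct odd primes. There is a hyperbolic genus $\GG$ of holomorphic VOAs of central charge $360n^2+8$, all of whose members have associated lattice $nE_8$, with the following properties.
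\begin{enumerate}[{\rm (1)}]
\item For a prime $p\nmid n$, the graph $\GG_p$ has $2^{2m-1}$ connected components if $p$ is a square modulo $n$, and $2^{2m-2}$ otherwise. For $p\mid n$, it has at least $2^{2m-1}$.
\item If $P$ is the set of all primes, then $\GG_P$ has exactly $2^{m-1}$ connected components.
\end{enumerate}
\end{theorem}

\begin{remark}
Kneser's connectivity theorem for lattices assumes that the rank is at least $3$ and that the genus consists of one spinor genus. The lattice $nE_8$ has rank $8$ and is alone in its genus. Hence the conjecture fails even if these assumptions are imposed on the associated lattice.
\end{remark}

We now compare the argument with an earlier one. Lam and Shimakura \cite[Section 3]{LS15} proved the uniqueness of certain holomorphic framed VOAs in two steps:
\begin{enumerate}[(1)]
\item describe the module structures of all holomorphic extensions of a fixed subVOA as translates of one of them by a group;
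\item determine which translations come from automorphisms of the subVOA. By the uniqueness of simple current extensions, these do not change the isomorphism class.
\end{enumerate}
In their setting the subVOA is a code VOA, and they show that every translation comes from an automorphism. We apply two similar steps to the commutant $C$ of a Cartan subalgebra, and we study what is left over when step (2) does not give everything.

Let $R$ be the group of irreducible $C$-modules and let $r$ be the rank of the weight one Lie algebras in $\GG$. The group in step (1) is now an adelic orthogonal group. After applying the determinant and the spinor norm, what is left over is a finite elementary abelian $2$-group $\Sigma$ (Definition \ref{DSigma}). The inner $p$-neighbors give rise to a subgroup $\Sigma_p$ of $\Sigma$. Let $\Sigma_P$ be the subgroup generated by all $\Sigma_p$ with $p\in P$.

\begin{theorem}\label{TGen}
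Let $\GG$ be a hyperbolic genus of holomorphic VOAs with $r\ge3$, and let $P$ be a set of primes. Then there is a surjection from the set of connected components of $\GG_P$ to $\Sigma/\Sigma_P$. It is bijective if $P$ contains a prime not dividing $|R|$.
\end{theorem}

There are two kinds of primes.

\medskip
\noindent\textbf{Case (i).} If $p\nmid|R|$, then $\Sigma_p$ is generated by one element, which depends only on $p$ modulo $8|R|$. It follows that the conjecture holds for $\GG$ exactly when $\Sigma=1$ (Corollary \ref{CCrit}). This is always so after tensoring with $V_{E_8}$. It is also so in small central charge.

\begin{theorem}\label{T24}
Let $\GG$ be a hyperbolic genus of holomorphic VOAs of central charge at most $24$. Then $\GG_p$ is connected for every prime $p\nmid|R|$.
\end{theorem}

\noindent\textbf{Case (ii).} If $p$ divides $|R|$, then $\Sigma_p$ depends on the $p$-adic structure of the associated lattice. For Theorem \ref{MainT}, we take for $C$ a permutation orbifold of the moonshine VOA. We choose it so that $\Aut C$ contributes nothing in step (2) and so that $\Sigma_p=1$ for every such $p$.

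\medskip

The description of simple current extensions by double cosets is due to Shimakura and H\"ohn \cite{Sh07,Ho17}; see also \cite{BLS,Mo21}. Bounding the action of an automorphism group on modules by graded dimensions is a method of \cite{Sh04}. On the arithmetic side, we use strong approximation as in \cite{Kn57,BH83}, and $\Sigma$ is a variant of a group introduced by Miranda and Morrison \cite{MM}.

Holomorphic VOAs with trivial automorphism group were recently constructed in \cite{FG}. They admit no non-trivial cyclic orbifolds. However, each of them is alone in its hyperbolic genus, so they do not bear on the conjecture considered here. Our results do not affect the principal conjecture of \cite{MR2}, that Witt equivalence implies orbifold equivalence. We do not know the smallest central charge in which $\Sigma$ can be non-trivial.

\medskip
Section \ref{pre} collects the facts on VOAs and quadratic forms that we need. In Section \ref{sec:3}, we parametrize a hyperbolic genus, define $\Sigma$, and prove Theorems \ref{TGen} and \ref{T24}. In Section \ref{sec:4}, we construct the hyperbolic genera of Theorem \ref{MainT}.

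\section{Preliminaries}\label{pre}
\begin{center}
{\bf Notations}

\smallskip
\begin{small}
\begin{tabular}{ll}
$\A$& the ring of finite adeles of $\Q$.\\
$\bar a$& the isometry of $R(C)$ induced by $a\in\Aut C$.\\
$C^x$& an irreducible $C$-module in the class $x\in R(C)$.\\
$\Gamma(C)$& the image of $\Aut C$ in $O(R(C))$.\\
$J_\ell$& the group $\{\pm1\}\times\Q_\ell^\times/(\Q_\ell^\times)^2$, where $\ell$ is a prime.\\
$J_\ell^0$& the subgroup $\{\pm1\}\times\Z_\ell^\times/(\Z_\ell^\times)^2$ of $J_\ell$.\\
$L^*$, $L_\ell$& the dual of a lattice $L$, and its completion $L\otimes\Z_\ell$.\\
$M(1,\alpha)$& the Fock module of weight $\alpha$ for a Heisenberg VOA.\\
$\nu$& the pair consisting of the determinant and the spinor norm.\\
$R(C)$& the set of isomorphism classes of irreducible $C$-modules.\\
$\rho(X)$& the lowest conformal weight of a module $X$.\\
$V_L$, $V^\natural$& the VOA of an even lattice $L$, and the moonshine VOA.\\
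$\VV(\LL)$& the holomorphic VOA associated to a marked lattice $\LL$.\\
\end{tabular}
\end{small}
\end{center}

\subsection{Simple current extensions}
All VOAs are over $\C$. A VOA is \emph{strongly rational} if it is simple, self-contragredient, rational, $C_2$-cofinite and of CFT type. A \emph{holomorphic} VOA is a strongly rational VOA with only one irreducible module.

A strongly rational VOA $C$ has \emph{group-like fusion} if all its irreducible modules are simple currents. Then $R(C)$ is a finite abelian group under the fusion product. For the VOAs considered below, $x\mapsto\rho(C^x)+\Z$ is a non-degenerate quadratic form on $R(C)$.

For $a\in\Aut C$ and a $C$-module $X$, let $a\circ X$ be the space $X$ with the vertex operators $Y_X(a^{-1}v,z)$. This operation preserves fusion products and graded dimensions. Hence it defines an isometry $\bar a\in O(R(C))$.

\begin{proposition}\label{PSCE}{\rm (\cite[Proposition 5.3]{DM})}
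Two simple current extensions of a strongly rational VOA, graded by the same finite abelian group, are isomorphic if their corresponding homogeneous components are isomorphic as modules.
\end{proposition}

\subsection{Hyperbolic genera and inner neighbors}
Let $V$ be a holomorphic VOA and let $\h$ be a Cartan subalgebra of $V_1$. The \emph{Heisenberg commutant} of $V$ is
\[
\{v\in V\mid h_{(i)}v=0\text{ for all }h\in\h,\ i\ge0\}.
\]
Cartan subalgebras of a finite dimensional complex Lie algebra are conjugate under products of maps $\exp(\mathrm{ad}\,u)$. For the weight one Lie algebra of a VOA, these maps extend to the automorphisms $\exp(u_{(0)})$. In particular, the Heisenberg commutant is well defined up to isomorphism.

\begin{definition}
Let $C$ have group-like fusion and set $R=R(C)$. A \emph{marked lattice} is a pair $\LL=(L,\phi)$, where $L$ is a positive definite even lattice and $\phi:L^*\to R$ is a surjective homomorphism with kernel $L$ such that
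\[
\rho(C^{\phi(\alpha)})+(\alpha,\alpha)/2\in\Z\quad\text{for all }\alpha\in L^*.
\]
To $\LL$ we associate the $V_L\otimes C$-module
\[
\VV(\LL)=\bigoplus_{\alpha+L\in L^*/L}V_{\alpha+L}\otimes C^{\phi(\alpha)}=\bigoplus_{\alpha\in L^*}M(1,\alpha)\otimes C^{\phi(\alpha)}.
\]
\end{definition}

\begin{proposition}\label{PDec}{\rm (\cite{Ma14,CKLR,CKM,EMS}; see \cite{HM,MR1})}
\begin{enumerate}[{\rm (1)}]
\item The Heisenberg commutant $C$ of a holomorphic VOA $V$ is strongly rational, has group-like fusion and satisfies $C_1=0$. Moreover, $V\cong\VV(L,\phi)$ for a marked lattice whose rank is the rank of $V_1$.
\item Let $C$ be as in {\rm (1)}, or let $C$ be any strongly rational VOA with group-like fusion such that $C_1=0$ and $\rho(C^x)>0$ for $x\ne0$. Then, for every marked lattice $\LL$, the module $\VV(\LL)$ is a holomorphic simple current extension of $V_L\otimes C$ with Heisenberg commutant $C$.
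\end{enumerate}
\end{proposition}

The lattice $L$ in (1) is called the \emph{associated lattice} of $V$.

\begin{remark}
In the first case of (2), the extension is of CFT type because $\rho(C^x)\ge0$ for all $x$. Indeed, let $c$ be the central charge of $C$. Comparing the growth of the characters in (1) shows that the character of each $C^x$ at $\tau=it$ is $O(e^{2\pi c/(24t)})$ as $t\to0$. By modular invariance the same bound holds at $\tau=i/t$, and this gives the inequality.
\end{remark}

\begin{definition}{\rm (\cite{Mo21,MR1})}
Two holomorphic VOAs lie in the same \emph{hyperbolic genus} if their Heisenberg commutants are isomorphic and their associated lattices lie in the same genus.
\end{definition}

The original definition uses the tensor product with the vertex algebra of the hyperbolic plane; the equivalence of the two definitions is shown in \cite{MR1}. By Lemma \ref{LNik} below, a hyperbolic genus is the set of isomorphism classes of all $\VV(\LL)$ with a fixed $C$ and a fixed rank $r$.

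\begin{definition}\label{DNb}{\rm (cf.\ \cite{MR2})}
Let $p$ be a prime. Holomorphic VOAs $V$ and $V'$ are \emph{inner $p$-neighbors} if $V^g\cong(V')^{g'}$ for automorphisms $g$ and $g'$ of order $p$, each of the form $\exp(2\pi ih_{(0)})$ with $h$ in a Cartan subalgebra of the weight one Lie algebra.
\end{definition}

For a sublattice $M$ of finite index in $L^*$, set
\[
\VV(\LL)_M=\bigoplus_{\alpha\in M}M(1,\alpha)\otimes C^{\phi(\alpha)}.
\]
This is the fixed point subVOA of the group $\mathrm{Hom}(L^*/M,\C^\times)$, and hence it is simple. Up to conjugation, the subVOAs $V^g$ in Definition \ref{DNb} are exactly the $\VV(\LL)_M$ with $[L^*:M]=p$.

\begin{remark}
In \cite{MR2}, inner neighbors are described by a common strongly rational full subVOA of index $p$ with the same Heisenberg commutant. Such a subVOA contains $C$ and a Cartan subalgebra. Hence it is a sum of the irreducible modules $M(1,\alpha)\otimes C^{\phi(\alpha)}$, and by simplicity the weights $\alpha$ that occur form a sublattice. So the two descriptions agree.
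\end{remark}

\subsection{Lattices and spinor norms}
For a non-degenerate quadratic space over a field $F$ of characteristic not $2$, let $\nu$ be the homomorphism from its orthogonal group to $\{\pm1\}\times F^\times/(F^\times)^2$ which sends the reflection in $v$ to $(-1,(v,v)/2)$. A \emph{hyperbolic pair} consists of isotropic vectors $e,f$ with $(e,f)=1$. Consider the isometry
\begin{equation}\label{Eq:t}
t_u:e\mapsto ue,\quad f\mapsto u^{-1}f\qquad(u\in F^\times)
\end{equation}
which is trivial on $\langle e,f\rangle^\perp$. It satisfies $\nu(t_u)=(1,u)$.

\begin{lemma}\label{LNik}{\rm (\cite[Section 1.9]{Ni})}
Positive definite even lattices of the same rank with isometric discriminant forms lie in the same genus. For an even lattice $L$ and a prime $\ell$, the natural map $O(L_\ell)\to O(L_\ell^*/L_\ell)$ is surjective.
\end{lemma}

\begin{lemma}\label{LLoc}{\rm (\cite{Ei,Kn02,OM})}
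Let $\Lambda$ be an even unimodular $\Z_\ell$-lattice of rank $d\ge2$.
\begin{enumerate}[{\rm (1)}]
\item Every unit of $\Z_\ell$ has the form $(v,v)/2$ with $v\in\Lambda$. Hence $\nu(O(\Lambda))\supset J_\ell^0$. If $d\ge3$, then $\Lambda$ contains a hyperbolic pair.
\item If $d>4$, then $O(\Lambda)$ is generated by reflections in vectors $v\in\Lambda$ for which $(v,v)/2$ is a unit. Hence $\nu(O(\Lambda))=J_\ell^0$, and for odd $\ell$ the value of $\nu$ can be computed on $\Lambda/\ell\Lambda$.
\item If $\Lambda'$ is another even unimodular lattice on $\Lambda\otimes\Q_\ell$, then there are hyperbolic pairs $e_i,f_i$ and integers $b_i>0$ such that
\[
\Lambda=\Lambda_0\perp\bigoplus_i\langle e_i,f_i\rangle,\qquad
\Lambda'=\Lambda_0\perp\bigoplus_i\langle\ell^{b_i}e_i,\ell^{-b_i}f_i\rangle,
\]
where all the sums are orthogonal.
\end{enumerate}
\end{lemma}

Let $U$ be a positive definite quadratic space over $\Q$ and set $U_\ell=U\otimes\Q_\ell$. The local maps $\nu$ combine to a homomorphism from the adelic group $O(U_\A)$ to the restricted product $J$ of the $J_\ell$ with respect to the $J_\ell^0$. Since $\A^\times=\Q_{>0}\times\prod_\ell\Z_\ell^\times$, we have
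\begin{equation}\label{Eq:J}
J=\Q_{>0}/(\Q_{>0})^2\times\prod_\ell J_\ell^0.
\end{equation}
In any product of the groups $J_\ell^0$, we write $\iota$ for the element all of whose components are $(-1,1)$.

\begin{theorem}\label{TSA}{\rm (\cite[91:6, 101:8, 104:4]{OM})}
Assume that $\dim U\ge3$.
\begin{enumerate}[{\rm (1)}]
\item We have $\nu(O(U_\A))=J$ and $\nu(O(U))=\Q_{>0}/(\Q_{>0})^2\times\langle\iota\rangle$.
\item {\rm (Strong approximation)} Suppose that $U_p$ is isotropic and that $K'$ is an open subgroup of $O(U_\A)$. Then every $x\in O(U_\A)$ with $\nu(x)=1$ lies in $O(U)\,O(U_p)\,K'$.
\end{enumerate}
\end{theorem}

\section{Connected components in a hyperbolic genus}\label{sec:3}
In this section, $\GG$ is a hyperbolic genus of holomorphic VOAs with Heisenberg commutant $C$ and rank $r$. We set $R=R(C)$.

\subsection{Holomorphic VOAs associated to marked lattices}
We first translate isomorphisms and inner neighbors into statements about marked lattices.

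\begin{lemma}\label{LIso}
Let $\LL=(L,\phi)$ and $\LL'=(L',\phi')$ be marked lattices, and let $M\subset L^*$ and $M'\subset(L')^*$ be sublattices of finite index. Then $\VV(\LL)_M\cong\VV(\LL')_{M'}$ if and only if there are an isometry $f$ from $M$ onto $M'$ and $a\in\Aut C$ such that $\phi'f=\bar a\phi$ on $M$.
\end{lemma}

\begin{proof}
Set $X=\VV(\LL)_M$, $X'=\VV(\LL')_{M'}$, $\h=\C\otimes L$ and $\h'=\C\otimes L'$. Since $C_1=0$, the zero weight space of $\h$ in $X_1$ is $\h$ itself. Hence $\h$ is a Cartan subalgebra of $X_1$. Likewise, $\h'$ is a Cartan subalgebra of $X'_1$.

Let $F:X\to X'$ be an isomorphism. By the conjugacy of Cartan subalgebras, we may assume that $F(\h)=\h'$. Then $f=F|_\h$ is an isometry, and it maps the set $M$ of weights of $X$ onto $M'$. The commutant of $\h$ in $X$ and that of $\h'$ in $X'$ are both $C$, so $F$ restricts to some $a\in\Aut C$.

For $\alpha\in M$, the Heisenberg highest weight vectors of weight $\alpha$ in $X$ form the $C$-module $C^{\phi(\alpha)}$. The map $F$ sends this space onto $C^{\phi'(f\alpha)}$, and it carries the action of $v\in C$ to that of $av$. Hence $\phi'(f\alpha)=\bar a\phi(\alpha)$.

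Conversely, suppose that $f$ and $a$ are given. Set $M_0=M\cap L$ and $M_0'=M'\cap L'$. These are the kernels of $\phi|_M$ and $\phi'|_{M'}$, so $f(M_0)=M_0'$. Lift $f$ to an isomorphism $\hat f:V_{M_0}\to V_{M_0'}$, and identify $V_{M_0}\otimes C$ with $V_{M_0'}\otimes C$ by $\hat f\otimes a$. Then $X$ and $X'$ are $M/M_0$-graded simple current extensions of $V_{M_0}\otimes C$. In both of them, the component of degree $\alpha+M_0$ is isomorphic to $V_{\alpha+M_0}\otimes C^{\phi(\alpha)}$. Hence $X\cong X'$ by Proposition \ref{PSCE}.
\end{proof}

The first half of the proof also shows that inner $p$-neighbors have isomorphic Heisenberg commutants and equal ranks. Thus a chain of inner neighbors never leaves its hyperbolic genus.

\begin{notation}
Fix a marked lattice $\LL=(L,\phi)$ with $\VV(\LL)\in\GG$, and set $U=L\otimes\Q$. The group $O(U_\A)$ acts on the marked lattices in $U$ by
\[
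x(L',\phi')=(xL',\phi'x^{-1}).
\]
Here $xL'$ is the lattice with completions $x_\ell L'_\ell$, and a marking is regarded as a map on $(L')^*/L'=\prod_\ell(L'_\ell)^*/L'_\ell$. We set $V(x)=\VV(x\LL)$ and
\[
K=\Bigl\{k\in\prod_\ell O(L_\ell)\ \Big|\ \phi k=\sigma\phi\text{ for some }\sigma\in\Gamma(C)\Bigr\}.
\]
This is an open subgroup of $O(U_\A)$. It contains every element of $\prod_\ell O(L_\ell)$ that acts trivially on $L^*/L$.
\end{notation}

\begin{definition}
Two marked lattices in $U$ are \emph{$p$-adjacent} if their dual lattices have a common sublattice of index $p$ on which the two markings agree. Let $N_p$ be the set of all $z\in O(U_p)$ such that $z\LL$ is $p$-adjacent to $\LL$.
\end{definition}

Adjacency can be checked on the completions, so it is preserved by $O(U_\A)$.

\begin{proposition}\label{PCoset}
\begin{enumerate}[{\rm (1)}]
\item The map $x\mapsto V(x)$ induces a bijection from $O(U)\backslash O(U_\A)/K$ to $\GG$.
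\item The inner $p$-neighbors of $V(x)$ are the VOAs $V(xz)$ with $z\in N_p$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1): By Lemma \ref{LNik} and the Hasse--Minkowski theorem, every marked lattice of rank $r$ is isometric to one in $U$, and $O(U_\A)$ is transitive on the marked lattices in $U$. Hence the map is surjective.

By Lemma \ref{LIso}, we have $V(x)\cong V(y)$ if and only if there are $f\in O(U)$ and $a\in\Aut C$ with $fxL=yL$ and $\phi y^{-1}f=\bar a\phi x^{-1}$. This says that $y^{-1}fx\in K$.

(2): If $z\in N_p$, then $xz\LL$ is $p$-adjacent to $x\LL$. By Lemma \ref{LIso}, $V(xz)$ is an inner $p$-neighbor of $V(x)$.

Conversely, let $\VV(L',\phi')$ be an inner $p$-neighbor of $V(x)$. Apply Lemma \ref{LIso} to the two fixed point subVOAs to obtain $f$ and $a$. The marked lattice $(f^{-1}L',\bar a^{-1}\phi'f)$ is $p$-adjacent to $x\LL$, and it defines the same VOA as $(L',\phi')$. Write it as $xw\LL$ with $w\in O(U_\A)$. Then $w\LL$ is $p$-adjacent to $\LL$. In particular, $w\LL$ and $\LL$ have the same completion and the same marking at each prime $\ell\ne p$. Hence $w\LL=w_p\LL$ and $w_p\in N_p$.
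\end{proof}

\subsection{Spinor classes of holomorphic VOAs}
In this subsection, we assume that $r\ge3$.

\begin{definition}\label{DSigma}
Set
\[
\Sigma=J/\nu(O(U))\,\nu(K).
\]
The \emph{spinor class} $s(V(x))$ of $V(x)$ is the image of $\nu(x)$ in $\Sigma$. For a prime $p$, let $\Sigma_p$ be the subgroup of $\Sigma$ generated by the image of $\nu(N_p)$, and let $[p]\in\Sigma$ be the image of $(1,p)\in J_p$.
\end{definition}

By Proposition \ref{PCoset} (1) and Theorem \ref{TSA} (1), the map $s:\GG\to\Sigma$ is well defined and surjective.

\begin{lemma}\label{LGen}
The natural map $\prod_{\ell\mid|R|}J_\ell^0\to\Sigma$ is surjective, and its kernel contains $\iota$. For a prime $p\nmid|R|$, it sends the element all of whose components are $(1,p)$ to $[p]$.
\end{lemma}

\begin{proof}
If $\ell\nmid|R|$, then $L_\ell$ is even unimodular. By Lemma \ref{LLoc} (1), $\nu(K)$ contains $\prod_{\ell\nmid|R|}J_\ell^0$. The first assertion now follows from \eqref{Eq:J} and Theorem \ref{TSA} (1).

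For the second, multiply $(1,p)\in J_p$ by the global element $(1,p)\in\nu(O(U))$. The product is trivial at $p$ and equals $(1,p)$ at every other prime.
\end{proof}

\begin{lemma}\label{LGood}
Let $p$ be a prime not dividing $|R|$.
\begin{enumerate}[{\rm (1)}]
\item The group $\Sigma_p$ is generated by $[p]$.
\item For $x\in O(U_\A)$ and $z\in O(U_p)$, the VOAs $V(x)$ and $V(zx)$ lie in the same component of $\GG_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
At $p$, every marked lattice in $U$ is even unimodular and has trivial marking. Hence two marked lattices are $p$-adjacent if and only if they agree away from $p$ and their completions at $p$ meet in a sublattice of index $1$ or $p$. So (2) follows from Lemma \ref{LLoc} (3), by changing the exponents $b_i$ by one at a time.

By Lemma \ref{LLoc} (3) again, $N_p$ is the union of $O(L_p)$ and the cosets $t_pO(L_p)$, where $t_p$ is defined by \eqref{Eq:t} for a hyperbolic pair in $L_p$. Such a pair exists because $r\ge3$. Since $O(L_p)\subset K$ and $\nu(t_p)=(1,p)$, we obtain (1).
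\end{proof}

\begin{proof}[Proof of Theorem \ref{TGen}]
By Proposition \ref{PCoset} (2), the class of $s(V)$ modulo $\Sigma_P$ is constant on each component of $\GG_P$. Since $s$ is surjective, this gives the required surjection.

Assume that $P$ contains a prime $p\nmid|R|$, and that $s(V(x))$ and $s(V(y))$ agree modulo $\Sigma_P$. Multiplying $x$ on the right by an element of $N_\ell$ with $\ell\in P$ does not change the component of $V(x)$. Since $\Sigma$ has exponent at most $2$, finitely many such steps reduce us to the case $s(V(x))=s(V(y))$. Replacing $y$ by an element of $O(U)yK$, we may further assume that $\nu(x)=\nu(y)$.

The space $U_p$ is isotropic by Lemma \ref{LLoc} (1). Apply Theorem \ref{TSA} (2) to $yx^{-1}$ and $K'=xKx^{-1}$. We obtain $y=\gamma zxk$ with $\gamma\in O(U)$, $z\in O(U_p)$ and $k\in K$. Hence $V(y)\cong V(zx)$, which lies in the component of $V(x)$ by Lemma \ref{LGood} (2).
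\end{proof}

\begin{corollary}\label{CCrit}
For $r\ge3$, the following are equivalent:
\begin{enumerate}[{\rm (a)}]
\item $\GG_p$ is connected for all but finitely many primes $p$;
\item $\GG_p$ is connected for every prime $p\nmid|R|$;
\item $\Sigma=1$.
\end{enumerate}
These conditions hold if $R$ can be generated by $r-2$ elements. In particular, they hold for the hyperbolic genus of $V\otimes V_{E_8}$, for any holomorphic VOA $V$.
\end{corollary}

\begin{proof}
Theorem \ref{TGen} shows that (c) implies (b), and clearly (b) implies (a). There are infinitely many primes $p\equiv1\pmod{8|R|}$. For these, $\Sigma_p=1$ by Lemmas \ref{LGen} and \ref{LGood}, so $\GG_p$ has $|\Sigma|$ components. Hence (a) implies (c).

If $R$ is generated by $r-2$ elements, then each $L_\ell$ has an even unimodular orthogonal summand of rank at least $2$. The isometries of this summand lie in $K$. By Lemmas \ref{LLoc} (1) and \ref{LGen}, we have $\Sigma=1$. Finally, $R$ is always generated by $r$ elements, and tensoring with $V_{E_8}$ increases $r$ by $8$ without changing $R$.
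\end{proof}

\subsection{Central charge at most $24$}
Holomorphic VOAs of central charge $8$ or $16$ are lattice VOAs \cite{DMb}. For central charge $24$, we use the following description.

\begin{proposition}\label{PHoehn}{\rm (\cite{Ho17,La20,BLS})}
The $70$ holomorphic VOAs of central charge $24$ with $V_1\ne0$ form $11$ hyperbolic genera, given in the following table. The symbol $a^b$ stands for $(\Z/a\Z)^b$.
\begin{center}
\begin{small}
\begin{tabular}{c|ccccccccccc}
$r$&$24$&$16$&$12$&$10$&$8$&$8$&$6$&$6$&$4$&$12$&$6$\\ \hline
$R$&$1$&$2^{10}$&$3^8$&$2^24^6$&$5^6$&$2^63^6$&$7^5$&$2^14^18^4$&$2^24^25^4$&$2^{10}4^2$&$2^44^23^5$\\
$|\GG|$&$24$&$17$&$6$&$5$&$2$&$2$&$1$&$1$&$1$&$9$&$2$
\end{tabular}
\end{small}
\end{center}
For the last two columns, the associated lattices lie in the genera $I\!I_{12,0}(2_{I\!I}^{-10}4_{I\!I}^{-2})$ and $I\!I_{6,0}(2_{I\!I}^{+4}4_{I\!I}^{-2}3^{+5})$. For the last column, $\Gamma(C)$ has index $4$ in $O(R)$, and the two weight one Lie algebras have types $F_{4,6}A_{2,2}$ and $D_{4,12}A_{2,6}$.
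\end{proposition}

\begin{proof}[Proof of Theorem \ref{T24}]
There is nothing to prove if $|\GG|=1$, and this includes the case $r=0$. Corollary \ref{CCrit} applies to central charges $8$ and $16$ and to the first six columns of the table. It remains to show that $\Sigma=1$ for the last two columns.

In both cases the $2$-modular Jordan component of $L_2$ is of even type and has rank at least $4$. Hence $L_2$ has an orthogonal summand which is a hyperbolic plane scaled by $2$. For $u\in\Z_2^\times$, the isometry $t_u$ of this plane acts trivially on $L^*/L$. So $(1,u)\in J_2^0$ has trivial image in $\Sigma$. When $R=2^{10}4^2$, Lemma \ref{LGen} now gives $\Sigma=1$.

Let $R=2^44^23^5$. The lattice $L_3$ has a unimodular orthogonal summand of rank $1$, and the reflection in this summand lies in $K$. Together with Lemma \ref{LGen}, this shows that $\Sigma$ is generated by the image of $(1,u)\in J_3^0$, where $u$ is a non-square unit. There is $k\in O(L_3)$ with $\nu(k)=(1,u)$, namely a product of two reflections of the $3$-modular component. It suffices to prove that $V(k)\cong V(1)$.

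We have $k\LL=(L,\sigma\phi)$, where $\sigma$ is an isometry of the $3$-part $R_3\cong\F_3^5$ of $R$, extended by the identity on the $2$-part. The simple group $\Omega(R_3)\cong\Omega_5(3)$ has no proper subgroup of index at most $4$. Hence it is contained in $\Gamma(C)$. Each vector of $R_3$ is fixed by reflections of both spinor norms, so $\Omega(R_3)$ and $O(R_3)$ have the same orbits on $R$.

It follows that $C^{\sigma x}$ and $C^x$ have the same graded dimension for every $x\in R$. Therefore $\dim V(k)_1=\dim V(1)_1$. The two members of $\GG$ have weight one subspaces of dimensions $60$ and $36$. Hence $V(k)\cong V(1)$.
\end{proof}

\section{Hyperbolic genera associated to permutation orbifolds}\label{sec:4}
In this section, $n$ is a product of $m\ge1$ distinct odd primes, and $N=n^2$.

\subsection{A permutation orbifold of the moonshine VOA}
Recall that $V^\natural$ is holomorphic of central charge $24$, with $V_1^\natural=0$ and $\dim V_2^\natural=196884$ \cite{FLM,Do94}. We need the following facts on its permutation orbifolds.

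\begin{proposition}\label{PPerm}
Let a finite abelian group $E$ act faithfully on a finite set $I$, and hence on $W=(V^\natural)^{\otimes I}$. Let $\hat E=\mathrm{Hom}(E,\Q/\Z)$.
\begin{enumerate}[{\rm (1)}]
\item {\rm (\cite{Mi15,CM})} The VOA $W^E$ is strongly rational.
\item {\rm (\cite[Theorem 4 (a)]{EG})} Its module category is the untwisted Drinfeld double of $E$. Thus $W^E$ has group-like fusion, and $R(W^E)$ is isometric to $E\times\hat E$ with the form $(g,\chi)\mapsto\chi(g)$.
\item {\rm (\cite{DRX})} The eigenspaces $W^\chi$, $\chi\in\hat E$, are irreducible $W^E$-modules, and $\chi\mapsto[W^\chi]$ is an injective homomorphism from $\hat E$ to $R(W^E)$. Every other irreducible module occurs in the irreducible $g$-twisted $W$-module for some non-trivial $g\in E$.
\item {\rm (\cite{BDM})} If $g$ has cycles of lengths $d_1,d_2,\dots$ on $I$, then this twisted module has lowest weight $\sum_j(d_j-1/d_j)$.
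\end{enumerate}
\end{proposition}

\begin{notation}
Let $E=(\Z/N\Z)^4$. Let $\chi_1,\dots,\chi_4$ be a basis of $\hat E$ over $\Z/N\Z$, and set $\chi_5=\chi_1+\chi_2+\chi_3+\chi_4$. Let $I$ be the $E$-set which consists of $i$ copies of $E/\ker\chi_i$ for each $1\le i\le5$. We set
\[
W=(V^\natural)^{\otimes I},\qquad C=W^E,\qquad R=R(C),
\]
and we regard $\hat E$ as a subgroup of $R$.
\end{notation}

The action on $I$ is faithful and $|I|=15N$. Hence $C$ has central charge $360N$. Clearly $C_1=0$.

\begin{lemma}\label{LAut}
\begin{enumerate}[{\rm (1)}]
\item We have $\rho(C^x)\ge2$ for every non-zero $x\in R$.
\item Every element of $\Gamma(C)$ preserves $\hat E$ and acts on it as a scalar in $(\Z/N\Z)^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
A non-trivial element of $E$ has odd order, so it has a cycle of length at least $3$ on $I$. By Proposition \ref{PPerm}, we have $\rho(C^x)\ge8/3$ for $x\notin\hat E$. For non-zero $x\in\hat E$, we have $\rho(C^x)\ge2$ because $W_1=0$. This proves (1).

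Since $V_1^\natural=0$, the $E$-module $W_2$ is $V_2^\natural\otimes\C[I]$. The permutation module on $E/\ker\chi_i$ is the sum of the characters in $\langle\chi_i\rangle$, each occurring once. Any two of the five subgroups $\langle\chi_i\rangle$ intersect trivially. Hence, for non-zero $x\in R$,
\[
\dim(C^x)_2=
\begin{cases}
196884\,i&\text{if }x\in\langle\chi_i\rangle,\\
0&\text{if $x$ lies in none of the }\langle\chi_i\rangle.
\end{cases}
\]
An element $\sigma\in\Gamma(C)$ preserves graded dimensions. Thus $\sigma\chi_i=\lambda_i\chi_i$ for some units $\lambda_i$. Applying $\sigma$ to the definition of $\chi_5$ shows that all the $\lambda_i$ are equal.
\end{proof}

\subsection{The group of spinor classes}
Let $U=E_8\otimes\Q$ and $L=nE_8\subset U$. Then $L^*=n^{-1}E_8$ and $L=NL^*$. The discriminant form of $L$ is $E_8/NE_8$ with the form $v\mapsto(v,v)/(2N)$. For each odd prime $q$, the lattice $E_8\otimes\Z_q$ is an orthogonal sum of four hyperbolic planes. By Proposition \ref{PPerm} (2), it follows that $L$ has a marking $\phi:L^*\to R$.

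Set $\LL=(L,\phi)$. By Lemma \ref{LAut} (1) and Proposition \ref{PDec} (2), $\VV(\LL)$ is a holomorphic VOA of central charge $360N+8$. Let $\GG$ be its hyperbolic genus. Since $E_8$ is alone in its genus, every member of $\GG$ has associated lattice $nE_8$. We use the notation of Section \ref{sec:3} for $\GG$ and $\LL$.

\begin{proposition}\label{PSigma}
The map in Lemma \ref{LGen} induces an isomorphism
\[
\Sigma\cong\Bigl(\prod_{q\mid n}\bigl(\{\pm1\}\times\F_q^\times/(\F_q^\times)^2\bigr)\Bigr)\Big/\langle\iota\rangle.
\]
In particular, $|\Sigma|=2^{2m-1}$.
\end{proposition}

\begin{proof}
For every prime $\ell$, we have $O(L_\ell)=O(E_8\otimes\Z_\ell)$. Hence $\nu(O(L_\ell))=J_\ell^0$ by Lemma \ref{LLoc} (2).

Let $k\in K$ and let $q$ be a prime dividing $n$. We claim that $\nu(k_q)=1$. The marking identifies $R/qR$ with $L^*/qL^*\cong E_8/qE_8$. Let $T$ be the image of $\hat E$ in this space. The subgroup $\hat E$ is free of rank $4$ over $\Z/N\Z$, so it is a direct summand of $R$. Its members have integral weights. Therefore $T$ is totally singular of dimension $4$.

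By Lemma \ref{LAut} (2), the reduction of $k_q$ modulo $q$ acts on $T$ as a scalar $\lambda$. Choose a totally singular complement $T'$ of $T$. Let $t$ be the isometry which acts as $\lambda$ on $T$ and as $\lambda^{-1}$ on $T'$. By \eqref{Eq:t}, we have $\nu(t)=(1,\lambda^4)=1$.

The isometry $t^{-1}k_q$ of $E_8/qE_8$ is trivial on $T$. Since $T=T^\perp$, it is also trivial on the quotient by $T$. Its order is therefore a power of $q$, and so it lies in the kernel of $\nu$. The claim follows from Lemma \ref{LLoc} (2).

Since $K$ contains $\prod_{\ell\nmid n}O(L_\ell)$, we conclude that $\nu(K)=\prod_{\ell\nmid n}J_\ell^0$. The proposition now follows from \eqref{Eq:J} and Theorem \ref{TSA} (1).
\end{proof}

\subsection{Inner neighbors at the primes dividing $n$}
The next lemma is the reason for taking $N=n^2$ rather than $N=n$.

\begin{lemma}\label{LBad}
For every prime $q$ dividing $n$, we have $\Sigma_q=1$.
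\end{lemma}

\begin{proof}
Let $z\in N_q$ and write $z\LL=(L',\phi')$. Let $M$ be a sublattice of index $q$ in both $L^*$ and $(L')^*$ on which $\phi=\phi'$.

Let $\beta\in(L')^*$. Then $q\beta\in M$ and $\phi(q\beta)=q\phi'(\beta)\in qR$. Since $\phi$ is surjective with kernel $NL^*$, we have
\[
q\beta\in qL^*+NL^*=qL^*.
\]
Thus $(L')^*\subset L^*$. Both lattices contain $M$ with index $q$, so they are equal. Hence $z\in O(L_q)$.

The homomorphism $\phi'-\phi$ vanishes on $M\supset qL^*$. Therefore its values are annihilated by $q$. Since $R\cong(\Z/N\Z)^8$ and $q^2$ divides $N$, these values lie in $qR$. Hence $z$ acts trivially on $L^*/qL^*\cong R/qR$. By Lemma \ref{LLoc} (2), we obtain $\nu(z)=1$.
\end{proof}

Combining these results with Theorem \ref{TGen}, we can count the components.

\begin{proof}[Proof of Theorem \ref{MainT}]
Let $p\nmid n$. By Lemmas \ref{LGen} and \ref{LGood}, the group $\Sigma_p$ is generated by the class of the element whose component at each $q\mid n$ is $(1,p\bmod q)$. By Proposition \ref{PSigma}, this class is trivial exactly when $p$ is a square modulo $n$. For $p\mid n$, we have $\Sigma_p=1$ by Lemma \ref{LBad}. Hence (1) follows from Theorem \ref{TGen}.

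Let $P$ be the set of all primes. By Dirichlet's theorem, $\Sigma_P$ is the image of $\prod_{q\mid n}\F_q^\times/(\F_q^\times)^2$ in $\Sigma$. Hence
\[
\Sigma/\Sigma_P\cong\{\pm1\}^m/\langle(-1,\dots,-1)\rangle.
\]
This group has order $2^{m-1}$, and (2) follows from Theorem \ref{TGen}.
\end{proof}

\begin{remark}
The invariant in Theorem \ref{MainT} (2) has a concrete meaning. For each prime $q\mid n$, a marking of $nE_8$ turns $\hat E$ into a maximal totally singular subspace of $E_8/qE_8$. These subspaces fall into two families. An isometry of $E_8$ either preserves the families for every $q$ or exchanges them for every $q$. The invariant records the $m$ families up to this simultaneous exchange.
\end{remark}

\begin{thebibliography}{CKLR19}

\bibitem[BDM02]{BDM}
K.\ Barron, C.\ Dong and G.\ Mason, Twisted sectors for tensor product vertex operator algebras associated to permutation groups, {\it Comm. Math. Phys.} {\bf 227} (2002), 349--384.

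\bibitem[BH83]{BH83}
J.W.\ Benham and J.S.\ Hsia, Spinor equivalence of quadratic forms, {\it J. Number Theory} {\bf 17} (1983), 337--342.

\bibitem[BLS]{BLS}
K.\ Betsumiya, C.H.\ Lam and H.\ Shimakura,% arXiv version
Automorphism groups and uniqueness of holomorphic vertex operator algebras of central charge $24$, arXiv:2203.15992.

\bibitem[CM]{CM}
S.\ Carnahan and M.\ Miyamoto, Regularity of fixed-point vertex operator subalgebras, arXiv:1603.05645.

\bibitem[CKLR19]{CKLR}
T.\ Creutzig, S.\ Kanade, A.R.\ Linshaw and D.\ Ridout, Schur--Weyl duality for Heisenberg cosets, {\it Transform. Groups} {\bf 24} (2019), 301--354.

\bibitem[CKM22]{CKM}
T.\ Creutzig, S.\ Kanade and R.\ McRae, Gluing vertex algebras, {\it Adv. Math.} {\bf 396} (2022), 108174.

\bibitem[Do94]{Do94}
C.\ Dong, Representations of the moonshine module vertex operator algebra, {\it Contemp. Math.} {\bf 175} (1994), 27--36.

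\bibitem[DM04a]{DM}
C.\ Dong and G.\ Mason, Rational vertex operator algebras and the effective central charge, {\it Int. Math. Res. Not.} (2004), 2989--3008.

\bibitem[DM04b]{DMb}
C.\ Dong and G.\ Mason, Holomorphic vertex operator algebras of small central charge, {\it Pacific J. Math.} {\bf 213} (2004), 253--266.

\bibitem[DRX17]{DRX}
C.\ Dong, L.\ Ren and F.\ Xu, On orbifold theory, {\it Adv. Math.} {\bf 321} (2017), 1--30.

\bibitem[Ei52]{Ei}
M.\ Eichler, Quadratische Formen und orthogonale Gruppen, Springer, Berlin, 1952.

\bibitem[EMS20]{EMS}
J.\ van Ekeren, S.\ M\"oller and N.R.\ Scheithauer, Construction and classification of holomorphic vertex operator algebras, {\it J. Reine Angew. Math.} {\bf 759} (2020), 61--99.

\bibitem[EG]{EG}
D.E.\ Evans and T.\ Gannon, Reconstruction and local extensions for twisted group doubles, and permutation orbifolds, arXiv:1804.11145.

\bibitem[FG]{FG}
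Finite groups as full automorphism groups of holomorphic vertex operator algebras, preprint, arXiv:2612.41424.

\bibitem[FLM88]{FLM}
I.\ Frenkel, J.\ Lepowsky and A.\ Meurman, Vertex operator algebras and the Monster, Academic Press, Boston, 1988.

\bibitem[H\"o]{Ho17}
G.\ H\"ohn, On the genus of the moonshine module, arXiv:1708.05990.

\bibitem[HM]{HM}
G.\ H\"ohn and S.\ M\"oller, Classification of self-dual vertex operator superalgebras of central charge at most $24$, arXiv:2303.17190.

\bibitem[Kn57]{Kn57}
M.\ Kneser, Klassenzahlen definiter quadratischer Formen, {\it Arch. Math.} {\bf 8} (1957), 241--250.

\bibitem[Kn02]{Kn02}
M.\ Kneser, Quadratische Formen, Springer, Berlin, 2002.

\bibitem[La20]{La20}
C.H.\ Lam, Cyclic orbifolds of lattice vertex operator algebras having group-like fusions, {\it Lett. Math. Phys.} {\bf 110} (2020), 1081--1112.

\bibitem[LS15]{LS15}
C.H.\ Lam and H.\ Shimakura, Classification of holomorphic framed vertex operator algebras of central charge $24$, {\it Amer. J. Math.} {\bf 137} (2015), 111--137.

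\bibitem[LS19]{LS19}
C.H.\ Lam and H.\ Shimakura, 71 holomorphic vertex operator algebras of central charge $24$, {\it Bull. Inst. Math. Acad. Sin. (N.S.)} {\bf 14} (2019), 87--118.

\bibitem[Ma14]{Ma14}
G.\ Mason, Lattice subalgebras of strongly regular vertex operator algebras, in Conformal field theory, automorphic forms and related topics, Springer, 2014, 31--53.

\bibitem[MM09]{MM}
R.\ Miranda and D.R.\ Morrison, Embeddings of integral quadratic forms, manuscript, 2009.

\bibitem[Mi15]{Mi15}
M.\ Miyamoto, $C_2$-cofiniteness of cyclic-orbifold models, {\it Comm. Math. Phys.} {\bf 335} (2015), 1279--1286.

\bibitem[MR24a]{MR1}
S.\ M\"oller and B.C.\ Rayhaun, Equivalence relations on vertex operator algebras, I: Genus, preprint, 2024.

\bibitem[MR24b]{MR2}
S.\ M\"oller and B.C.\ Rayhaun, Equivalence relations on vertex operator algebras, II: Witt equivalence and orbifolds, arXiv:2410.18166.

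\bibitem[Mo21]{Mo21}
Y.\ Moriwaki, Genus of vertex algebras and mass formula, {\it Math. Z.} {\bf 299} (2021), 1473--1505.

\bibitem[Ni80]{Ni}
V.V.\ Nikulin, Integral symmetric bilinear forms and some of their applications, {\it Math. USSR Izv.} {\bf 14} (1980), 103--167.

\bibitem[OM63]{OM}
O.T.\ O'Meara, Introduction to quadratic forms, Springer, Berlin, 1963.

\bibitem[Sc93]{Sc93}
A.N.\ Schellekens, Meromorphic $c=24$ conformal field theories, {\it Comm. Math. Phys.} {\bf 153} (1993), 159--185.

\bibitem[Sh04]{Sh04}
H.\ Shimakura, The automorphism group of the vertex operator algebra $V_L^+$ for an even lattice $L$ without roots, {\it J. Algebra} {\bf 280} (2004), 29--57.

\bibitem[Sh07]{Sh07}
H.\ Shimakura, Lifts of automorphisms of vertex operator algebras in simple current extensions, {\it Math. Z.} {\bf 256} (2007), 491--508.

\end{thebibliography}
\end{document}
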